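# Optimal memory depth in continuous-variable optical quantum reservoir computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning from temporal data requires memory. In optical quantum reservoir computing, memory has been obtained by feeding homodyne data back onto the pump phases of a squeezed-light source, reaching delays of a few timesteps. Here, we determine how far this mechanism can reach. With $N$ pump phases and $S$ pulses per timestep, the largest delay at which the linear memory or parity check task can be solved with error $D$ is $(1+o(1))\,N\log_2S/[2\mathcal R(D)]$, where $\mathcal R$ is the rate-distortion function of the input. The law holds as $S\to\infty$, for every $N$ above a fixed power of $\log S$. It is attained by independent squeezers with homodyne detection and linear feedback, at any nonzero squeezing and despite losses. Multimode entanglement, non-Gaussian operations and nonlinear feedback cannot improve the leading constant. Explicit small reservoirs are also given: two copies solve the parity check at any delay with enough pulses, and five copies exceed 99.98% accuracy at delay 4 under the noise model of the existing experiment. All results are analytical.

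---

Reservoir computing processes a time series by driving a fixed dynamical system and training only a linear readout. What it can learn depends on how long it retains past inputs [1]. Gaussian states of light are an attractive basis for quantum reservoir computing (QRC), since they are generated deterministically, are measured at room temperature, and support universal reservoirs [2].

Paparelle *et al.* [3] realized such a reservoir with controllable memory. Inputs are written on the pump phase of a parametric process, and the measured variances are fed back linearly onto that phase. With five copies of the setup, they measured linear memory capacities of 0.58, 0.14 and 0.04 at delays 1, 2 and 3. In simulation, five pump phases and six entangled modes solved the parity check up to delay 3, with the accuracy falling to 73% at delay 4 and 52% at delay 5. They identified the multimode structure as a resource for memory, and non-Gaussian operations as the next step.

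Theory has clarified several related limits. Finite measurement ensembles restrict the resolvable delays and features [4,5], although better use of the homodyne statistics helps [6]. Reservoirs with linear dynamics obey a capacity bound at each delay [7]. For pump-phase encoding in an optical loop, Soh has characterized the reachable functions and their measurement cost [8]. Baumann *et al.* [9] have found the memory ceiling of depolarized qubit reservoirs, up to a constant in the exponent, in a model that excludes classical feedback. For $N$ classical noisy neurons, the lifetime of a stored sequence is of order at most $\sqrt N$ in the linear regime [10], and Toyoizumi reached $N/\log N$ by using the nonlinearity to remove noise [11]. To our knowledge, the optimal memory of the feedback architecture of Ref. [3] has not been determined.

Here, we obtain it, including the leading constant, for both memory benchmarks of that work. Each pump phase can hold $\frac12\log_2S$ bits to leading order, however many modes are measured. The simplest version of the experiment can use all of these bits if its feedback mask is chosen suitably.

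## I. Results

### A. The squeezed-light resource

A source whose pump is divided into disjoint spectral windows with phases $\theta_i$ emits, in each pulse, the state

$$
|\psi(\theta)\rangle=e^{-i\hat H(\theta)}|0\rangle,\qquad 
\hat H=\tfrac12\sum_{a,b}J_{ab}\,\hat a_a^\dagger\hat a_b^\dagger+\text{h.c.},\qquad 
J=\sum_ie^{i\theta_i}J_i. \tag{1}
$$

The joint spectral amplitude $J$ is a symmetric matrix on an arbitrary finite frequency grid, and the $J_i$ have disjoint supports. The mean photon number per pulse is at most $\bar n$ for all $\theta$. A reservoir contains one or several sources, with $N$ phases in total. Each source emits $S$ pulses per timestep.

In the *global phase encoding* there are $N$ copies of a source with one phase. After losses, a fixed quadrature has variance $V_0+V_1\sin\theta$, with extremes $V_\pm=V_0\pm V_1$. We assume only that $V_+>V_->0$. Up to an offset, $\theta$ is $2\delta$ in the analytical formulas of Ref. [3].

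The observable $O$ is the mean square of $S$ homodyne outcomes. The normalized *reading* $z=(O-V_0)/V_1$ is then exactly

$$
z=\sin\theta+\xi,\qquad \xi=(V_0/V_1+\sin\theta)\,\zeta,\qquad \zeta=\chi^2_S/S-1, \tag{2}
$$

with an independent $\zeta$ for each copy and timestep.

### B. Feedback and memory depth

We compare two classes of reservoirs. A *linear reservoir* is the spatially multiplexed scheme implemented in Ref. [3]. It uses Eq. (2), with

$$
\theta_r^{(k)}=\alpha_rs_k+\beta_r+\sum_{r'=1}^NM_{rr'}z_{r'}^{(k-1)},\qquad y_k=\mathbf w^T\mathbf z^{(k)}+w_0. \tag{3}
$$

Here $s_k$ is the input at step $k$, and all coefficients are constant in time.

A *general reservoir* may use any sources of the form (1). The light of one timestep may undergo any fixed quantum operation and collective measurement, with outcome $O^{(k)}$. This includes any number of measured modes, photon counting, and photon subtraction with all attempts counted in $S$. The output $y_k$ is any function of $O^{(k)}$, and the next phases are any function of $(s_{k+1},O^{(k)})$. As in the experiment, nothing else is carried between timesteps. Every linear reservoir is also a general one.

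The inputs are independent, and the two tasks are those of Ref. [3].

- In the *linear memory* task, $s_k$ is uniform on $[-1,1]$ and the target is $s_{k-\tau}$. The error is the mean squared error, and $0<D<1/3$. For an optimal linear readout, error $D$ corresponds to capacity $1-3D$.
- In the *parity check*, $s_k$ is a uniform bit and the target is $s_k\oplus\dots\oplus s_{k-\tau}$. The error is the probability that the thresholded output is wrong, and $0<D<1/2$.

A reservoir solves a task if, from every initial state, the upper limit of its time-averaged expected error is at most $D$. The *memory depths* $\tau_{\rm lin}\le\tau_{\rm gen}$ are the largest delays solved by some reservoir in each class.

Let $\mathcal R(D)$ be Shannon's rate-distortion function of the input [12], and let $\log$ denote the base-2 logarithm. For the parity check, $\mathcal R(D)=1-h_2(D)$, with $h_2$ the binary entropy. For the linear memory task, $\mathcal R(D)$ is positive and lies between $\frac12\log\frac{2}{\pi eD}$ and $\frac12\log\frac1{3D}$.

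**Theorem.** *Fix either task, the error $D$, and the source parameters $V_\pm$ and $\bar n$. For all $N$ and $S$,*

$$
(\tau_{\rm gen}+1)\,\mathcal R(D)\le N\left(\log\lceil\pi\Lambda\sqrt S\,\rceil+4\right),\qquad \Lambda=2\sqrt{\bar n}\,(1+\bar n). \tag{4}
$$

*Moreover, there is an absolute constant $c$ such that, as $S\to\infty$ and uniformly over $N\ge(\log S)^c$, both depths satisfy*

$$
\tau_{\rm lin},\ \tau_{\rm gen}=(1+o(1))\,\frac{N\log S}{2\,\mathcal R(D)}. \tag{5}
$$

### C. Memory in the benchmark tasks

We begin with two small reservoirs that show the mechanisms involved. We then turn to the upper bound and to the construction that attains it. Proofs are in the Supplementary.

#### 1. Global phase encoding: parity check with few copies

A phase shift $\pi s_k$ multiplies the mean reading by $(-1)^{s_k}$. The chain

$$
\theta_1^{(k)}=\pi s_k+\tfrac\pi2,\qquad \theta_r^{(k)}=\pi s_k+\tfrac\pi2z_{r-1}^{(k-1)}\quad(r=2,\dots,5) \tag{6}
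$$

therefore holds the parity at delay $r-1$ in the sign of $z_r$. Each copy works at an extremum of the variance, where incoming noise is suppressed, as in Ref. [11].

Ref. [3] models its experimental fluctuations as Gaussian noise of size 0.057. We take this as the standard deviation of independent noise on observables scaled to $[0,1]$, which gives 0.114 on $z$. Under this model, the chain has **accuracy above 99.98% at each delay $\tau=0,\dots,4$** (Supplementary A). The value reported in Ref. [3] at $\tau=4$, with five phases and random masks, is $73\pm16\%$.

When the noise is smaller, a copy can hold several bits. Take $N\ge2$, an integer $b\ge1$, $L=N-1$ and $\epsilon=(4^bL)^{-1/2}$. Write the delay as $\tau=r+jL$, with $1\le r\le L$ and $0\le j<b$, and set

$$
\begin{aligned}
\theta_1^{(k)}&=\pi s_k+\epsilon+\tfrac14z_L^{(k-1)},\\
\theta_i^{(k)}&=\pi s_k+z_{i-1}^{(k-1)}\qquad(2\le i\le L),\\
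\theta_N^{(k)}&=\pi s_k+\frac{\pi4^j}{2\epsilon}\,z_r^{(k-1)}.
\end{aligned}\tag{7}
$$

The first $L$ copies form a ring [13] that stores parities as base-4 digits, an encoding familiar from analog computation [14]. The last copy extracts one digit. Without noise the ring contracts by at least a factor of 4 per lap, so it has the echo state property. Under Eq. (2) and after washout, the sign of $z_N$ gives the parity with error probability at most

$$
4N\exp\left[-\frac{\kappa S}{2\cdot64^b(N-1)^3}\right],\qquad \kappa=\frac{(V_+-V_-)^2}{32V_+^2} \tag{8}
$$

(Supplementary B). A single mask entry thus selects any delay from 1 to $b(N-1)$, and **two copies suffice for every delay** if $S$ is large enough.

For $2\le N\le(\log S)^c$, Eq. (8) gives $\tau_{\rm lin}\ge(\frac16-o(1))(N-1)\log S$. Combined with the theorem, this shows that for large $S$ the parity depth is of order $N\log S$ for all $N\ge2$.

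#### 2. General encoding: the ceiling on memory

All information about the past must pass through the $N$ phases. With $S$ pulses, phase settings much closer than $S^{-1/2}$ give nearly identical states. The light of one timestep consequently has entropy at most $\frac N2\log S+O(N)$, whatever the number of modes (Supplementary C). Bounds of this form are known in phase estimation [15,16]. We prove a version that holds for every distribution of the phases and for encodings whose generators do not commute.

To solve either task, the reservoir must hold approximations to $\tau+1$ independent variables at the same time. Each costs at least $\mathcal R(D)$ bits, which gives Eq. (4) (Supplementary D).

#### 3. Reaching the ceiling with linear feedback

The ring (7) falls short of Eq. (4) for three reasons. It uses a small amplitude to avoid distortion, it leaves gaps between digits, and it stores its inputs without compression. It also needs more pulses as $N$ grows.

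The optimal reservoir removes these losses. Almost all copies lie in chains that carry integers of $\frac12\log S-O(\log\log S)$ bits, with the distortion compensated at the entrance of each chain. An error-correcting code of rate close to one repairs occasional failures, so $N$ can be arbitrarily large. The chains form a loop, closed by a small controller that compresses the input to nearly $\mathcal R(D)$ bits per sample.

Every component, including the controller, is made of noisy copies coupled through Eq. (3), and is counted in $N$. Supplementary E–H gives the construction and proves Eq. (5).

## II. Discussion

The memory available through pump-phase feedback is set by the number of phases and the number of pulses. To leading order, quadrupling the number of pulses adds one stored bit per phase. Squeezing and loss affect only lower-order terms.

Independent copies already reach the leading term of the general bound. This is compatible with the gain from additional modes seen in Ref. [3], where the masks are random and more observables give the readout better access to the phases. Equation (5) shows that entanglement and non-Gaussian operations do not raise the asymptotic optimum at a fixed number of phases. They may still reduce the number of sources, or increase the number of tasks served at once. There is also no conflict with Jaeger's bound on the capacity summed over all delays [1], since our masks are chosen for one delay.

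The results have limits. The masks are designed, and some entries are large and must be set precisely. Apart from the five-copy estimate, the guarantees concern sampling noise, and a technical noise floor would limit the useful value of $S$. The optimal construction is asymptotic and needs far more copies than present experiments offer, while Eq. (6) can be tested with the five already used. For $N<(\log S)^c$, the sharp constant remains open. No computational advantage over classical reservoirs is claimed.

## III. Methods

### A. Sampling noise

Put $v=V_+/V_1$, so that $|\xi|\le v|\zeta|$ and $\kappa=1/(8v^2)$. The chi-squared tail bound $\Pr(|\zeta|>t)\le2e^{-S\min(t,t^2)/8}$ [17] gives

$$
\Pr(v|\zeta|>ja)\le2e^{-j\kappa Sa^2}\qquad(0<a\le1,\ j\ge1). \tag{9}
$$

The squeezing of $-0.45$ dB and antisqueezing of $0.7$ dB in Ref. [3] correspond to $\kappa\approx1.7\times10^{-3}$.

### B. Standard results

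We use three published results.

*Holevo bound* [18]. The mutual information between a classical variable and any measurement on a state encoding it is at most the von Neumann entropy of the average state.

*Rate-distortion theorem* [12]. For either input law, $\mathcal R$ is continuous and strictly decreasing on the stated range of $D$. If $q$ independent samples are estimated with mean error $D$ per sample, the estimates carry at least $q\mathcal R(D)$ bits about them. Conversely, for every $\eta>0$ there is a block code with at most $\mathcal R(D)+\eta$ bits per sample and mean error strictly below $D$.

*Expander graphs* [19,20]. Let $\Delta=32$. For every $\eta\in(0,1)$ there are $\Delta'$ and $\gamma>0$ with the following property. For every large multiple $\ell$ of $\Delta'$, some bipartite graph has $\ell$ bit nodes of degree $\Delta$ and at most $\eta\ell$ check nodes of degree $\Delta'$, and each set $A$ of at most $\gamma\ell$ bits has at least $\frac{15}{16}\Delta|A|$ neighbors.

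## IV. Supplementary

### A. The five-copy chain

Let $P_m^{(k)}=(-1)^{s_k+\dots+s_{k-m+1}}$. Follow one value along the chain (6), advancing one timestep per copy, and put $e_r=1-P_rz_r$. Then

$$
e_0=0,\qquad e_r=f(e_{r-1})+\xi_r,\qquad f(e)=1-\cos(\pi e/2),
$$

where the $\xi_r$ are independent centered Gaussians with standard deviation $\nu=0.114$.

Let $t_r=(\sum_{i\le r}\xi_i^2)^{1/2}/(5\nu)$, and suppose that $t_5\le1$. The function $f$ is even, vanishes at 0, and is increasing and convex on $[0,1]$. If $|e_{r-1}|\le m_{r-1}t_{r-1}$ with $m_{r-1}\le1$, convexity and the Cauchy–Schwarz inequality give

$$
|e_r|\le f(m_{r-1})t_{r-1}+|\xi_r|\le m_rt_r,\qquad m_r=\sqrt{f(m_{r-1})^2+25\nu^2}.
$$

Starting from $m_0=0$, the numbers $m_1,\dots,m_5$ are at most $0.570$, $0.683$, $0.774$, $0.867$ and $0.977$. All five signs are therefore correct. The error probability is at most $\Pr(\chi_5^2>25)<1.4\times10^{-4}$.

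### B. The ring

Extend the inputs arbitrarily to negative times and define $X_i^{(k)}=\sum_{l\ge0}4^{-l}P_{i+lL}^{(k)}$. Then $|X_i|\le4/3$ and

$$
X_1^{(k)}=(-1)^{s_k}\left(1+\tfrac14X_L^{(k-1)}\right),\qquad X_i^{(k)}=(-1)^{s_k}X_{i-1}^{(k-1)}\quad(i\ge2).
$$

Put $e_i=z_i-\epsilon X_i$ and $e_0=e_L/4$. Since $|\sin x-y|\le|x-y|+|y|^3/6$,

$$
|e_i^{(k)}|\le|e_{i-1}^{(k-1)}|+\tfrac{32}{81}\epsilon^3+|\xi_i^{(k)}|.
$$

Iterate this backwards from $e_r$. The $L$ terms of lap $l=0,1,\dots$ have weight at most $4^{-l}$. Let $a=3\epsilon^3/4$, and suppose that each noise term in lap $l$ is at most $(l+1)a$. Apart from a transient that tends to zero,

$$
|e_r|\le L\left(\tfrac{128}{243}\epsilon^3+\tfrac{16}9a\right)<1.87\,L\epsilon^3.
$$

After washout, $4^j|e_r|/\epsilon<1/2$.

Modulo 4, the number $4^jX_r$ equals $P_\tau+t$ with $|t|\le1/3$. It follows that

$$
\sin\theta_N^{(k)}=P_{\tau+1}^{(k)}\cos(\pi t'/2),\qquad|t'|\le5/6.
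$$

The cosine exceeds $1/4>a$, so the sign of $z_N$ is correct if also $|\xi_N|\le a$.

With $x=\kappa Sa^2$, Eq. (9) bounds the failure probability by $2e^{-x}+2L\sum_{l\ge1}e^{-lx}$. This is at most $4Ne^{-x}$ if $e^{-x}\le1/2$, and otherwise $4Ne^{-x}>1$. Since $a^2=\frac9{16}64^{-b}L^{-3}$, Eq. (8) follows.

### C. Entropy of the light in one timestep

Consider one source with $N'$ phases. We first show that

$$
\|\psi(\theta)-\psi(\theta')\|\le\Lambda\|\theta-\theta'\|_\infty. \tag{10}
$$

Let $r_l$ be the squeezing parameters, which are the singular values of $J$. The Hilbert–Schmidt norm obeys $\|J\|^2=\sum r_l^2\le\sum\sinh^2r_l\le\bar n$. Denote by a dot the derivative along the segment from $\theta$ to $\theta'$, parametrized by $[0,1]$. Since the supports are disjoint, $\|\dot J\|\le\sqrt{\bar n}\,\|\theta-\theta'\|_\infty$.

On the $p$-photon sector, the creation part of $\dot H$ has norm at most $\frac12\|\dot J\|\sqrt{(p+1)(p+2)}$. The annihilation part has norm at most $\frac12\|\dot J\|\sqrt{p(p-1)}$. For a unit vector $\phi$, with $\hat n$ the total photon number, this gives

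$$
\|\dot H\phi\|\le\|\dot J\|\left(\|\hat n\phi\|+\tfrac34\right).
$$

Take $\phi=e^{-it\hat H}|0\rangle$ with $0\le t\le1$. Its photon-number variance is $2\sum\sinh^2(tr_l)\cosh^2(tr_l)\le2\bar n(1+\bar n)$, so $\|\hat n\phi\|\le2\bar n+\frac12$. Duhamel's formula,

$$
\dot\psi=-i\int_0^1e^{-i(1-t)\hat H}\dot He^{-it\hat H}|0\rangle\,dt,
$$

then proves Eq. (10). For $\Psi=\psi^{\otimes S}$ we obtain

$$
1-|\langle\Psi(\theta)|\Psi(\theta')\rangle|^2\le S\Lambda^2\|\theta-\theta'\|_\infty^2. \tag{11}
$$

Now let $\rho$ be any mixture of the states $\Psi(\theta)$, and put $q=\lceil\pi\Lambda\sqrt S\rceil$. Take nested uniform grids with $q2^j$ points per phase, for $j\ge0$. Let $\Pi_j$ project onto the span of the states of grid $j$, so that its rank is at most $(q2^j)^{N'}$. Every $\theta$ is within $\pi/(q2^j)$ of this grid, and Eq. (11) gives $\operatorname{tr}\rho(1-\Pi_j)\le4^{-j}$.

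Set $\Pi_{-1}=0$ and $p_j=\operatorname{tr}\rho(\Pi_j-\Pi_{j-1})$. Then $\sum p_j=1$ and $\sum jp_j\le4/3$. The operator

$$
\omega=\sum_j2^{-j-1}(q2^j)^{-N'}(\Pi_j-\Pi_{j-1})
$$

has trace at most one. Positivity of the relative entropy bounds the entropy of $\rho$ by

$$
-\operatorname{tr}\rho\log\omega=\sum_jp_j\left[j+1+N'(j+\log q)\right]\le N'(\log q+4).
$$

Subadditivity over the sources bounds the entropy of all the light by $B=N(\log q+4)$, for any joint distribution of the phases.

### D. From entropy to memory depth

Fix $k>\tau$. For $j=0,\dots,\tau$, define variables $X_j$ and estimates $Y_j$ as follows. In the linear memory task, $X_j=s_{k+j-\tau}$ and $Y_j=y_{k+j}$. In the parity check, with $y$ thresholded,

$$
X_j=s_{k+j-\tau}\oplus\dots\oplus s_k,\qquad Y_j=y_{k+j}\oplus s_{k+1}\oplus\dots\oplus s_{k+j}.
$$

In both cases the $X_j$ are independent and have the input law. For the parity check, this holds because they are an invertible linear image of $s_{k-\tau},\dots,s_k$. The error of $Y_j$ equals the error of the reservoir at step $k+j$.

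The vector $Y$ is produced from $O^{(k)}$, later inputs and later measurement randomness. Hence $X\to O^{(k)}\to Y$ is a Markov chain, and the Holevo bound gives $I(X;Y)\le I(X;O^{(k)})\le B$.

Suppose that $(\tau+1)\mathcal R(D)>B$. By continuity, the same holds for some $D'>D$. The rate-distortion theorem then forces the mean error over every such stretch of $\tau+1$ steps to exceed $D'$, so the task is not solved. This proves Eq. (4), and with it the upper bound in Eq. (5).

### E. Gates and latches

For the lower bound, fix $\eta\in(0,1)$ and put $a=S^{-1/2}\ln S$. We take $S$ large, so that in particular $a\le1/100$. Implied constants may depend on $\eta$, $D$ and $V_\pm$. Exponents of logarithms are absolute.

A *unit* is either a single copy or a *bundle* of $K=\lceil\ln N\rceil$ copies that receive the same phase and whose readings are averaged, following von Neumann [21]. A bundle obeys Eq. (2) with $KS$ pulses.

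A unit is *faulty* at a given step if $v|\zeta|>a$. Otherwise $|\xi|\le a$ and $|\zeta|\le a$. Faults are independent across units and steps. By Eq. (9), their probability is below any fixed power of $1/S$ for a copy, and below $(NS)^{-5}$ for a bundle.

A *signal* is an affine function of the readings at one step. By Eq. (3), it can enter any phase at the next step. It is *clean*, with value $x\in\{0,1\}$, if it lies within $a$ of $x$.

**Gates.** Let $u,u'$ be clean, with values $x,x'$. A non-faulty unit with phase $\pi(u+u')+\pi/2$ gives the signal

$$
(1-z)/2=\sin^2[\pi(u+u')/2]-\xi/2,
$$

which is within $\pi^2a^2+a/2$ of $x\oplus x'$. Taking $u'=0$ gives a one-step buffer.

The identity $xx'=[x+x'-(x\oplus x')]/2$ gives AND from three units, with error at most $\frac32(\pi^2a^2+a/2)\le a$. NOT is the affine map $u\mapsto1-u$. After padding with buffers, a Boolean circuit of size $g$ is thus realized by $O(g^2)$ units. It accepts a new input at every step and, without faults, maps clean inputs to clean outputs.

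**Latches.** Faults and initial conditions can produce signals that are not close to any bit. To restore them we use a *latch*: a chain whose first unit receives an arbitrary phase, and whose later units each receive $\pi/2$ times the preceding reading. Its output is the last signal $(1-z)/2$.

For $0<\delta<1$, a latch of length $O(\log(KS/\delta))$, with $K=1$ for single copies, has two properties:

1. For every first phase, the probability that no unit is faulty and yet the output is not clean is at most $\delta$.
2. If no unit is faulty and the first reading satisfies $|z_1|\ge3a$, then the output is clean and all readings have the sign of $z_1$.

To prove them, assume that there are no faults. Once $|z|\ge1/2$, the sign is preserved and $e=\bigl|1-|z|\bigr|$ evolves with

$$
e'\le\tfrac{\pi^2}8e^2+a\le0.62\,e+a.
$$

After $O(\log S)$ steps $e\le3a$. The quadratic bound then gives $e\le2a$ at all later steps, so the output is clean. While $3a\le|z|\le1/2$, the sign is also preserved, and $|z'|\ge\sqrt2|z|-a\ge1.08|z|$. This proves property 2.

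For property 1, fix non-faulty values of all noise variables except the first. Each step is a map

$$
z\mapsto(1+\zeta)\sin(\pi z/2)+\zeta V_0/V_1,
$$

with slope above $1.09$ on $[-\frac12,\frac12]$. The values of $z_1$ whose orbit stays in this interval for $t$ steps form a set of diameter at most $1.09^{-t}$. A chi-squared variable with at least two degrees of freedom has density at most $1/2$, so $z_1$ has density $O(KS)$. The orbit therefore leaves the interval within $O(\log(KS/\delta))$ steps, except with probability $\delta$. The preceding paragraph then applies.

To latch a signal $u$, we use the first phase $\pi/2-\pi u$. By property 2, a signal within $1/4$ of a bit is restored to that bit.

### F. Multilevel links

Let $L\ge4$ be a fixed power of $\log S$, rounded up, to be chosen below. Put

$$
h=20(L+2)a,\qquad b=\left\lfloor\log\frac1{4Lh}\right\rfloor=\tfrac12\log S-O(\log\log S). \tag{12}
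$$

We build a *link* that, without faults, transmits $b$ clean bits per step with a delay of at least $L$. It uses $L$ copies, plus a number that is polynomial in $\log S$ with degree independent of the choice of $L$.

The core is a chain of $L$ copies, each using the previous reading as its phase. Let $g$ be the $L$-fold iterate of the sine. Since the sine is 1-Lipschitz, a first phase $\theta$ gives a last reading with $|z_L-g(\theta)|\le La$.

**Writing.** For complex $|t|\le1/2$ we have $|\sin t-t|\le|t|^3/5$. If $|t|\le1/L$, induction shows that the first $L$ iterates stay in the disc of radius $2/L$, and that

$$
|g(t)-t|\le\frac8{5L^2}<\frac1{2L}.
$$

By Rouché's theorem, for $|y|\le1/(2L)$ the equation $g(t)=y$ has exactly one root $G(y)$ in $|t|<1/L$, and this root is simple. The function $G$ is analytic, and it is real and nonnegative for $y\ge0$. By Cauchy's estimate, its Taylor coefficients in the variable $2Ly$ have modulus at most one.

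Read the $b$ bits as an integer $0\le x<2^b$. Then $2Lxh\le1/2$, so $O(\log S)$ Taylor terms, evaluated with $O(\log S)$ digits, give a binary fraction in $[0,1)$ within $a$ of $G(xh)$. A circuit of size polynomial in $\log S$ computes its digits as clean signals $u_1,u_2,\dots$. We use $\theta=\sum_i2^{-i}u_i$ as the first phase. It is within $2a$ of $G(xh)$, and hence

$$
|z_L/h-x|\le(L+2)a/h=1/20.
$$

**Reading.** We recover $x$ from its residues, as in the grid codes used for fault-tolerant neural networks [22]. For each of the first $b$ primes $p$ and each $0\le t<p$, we use $p$ copies to form

$$
\frac1p\sum_{i=0}^{p-1}\cos\frac{2\pi i(z_L/h-t)}p
$$

to within $a$. This expression is $\pi$-Lipschitz in $z_L/h$. At $z_L/h=x$ it is the indicator of $x\equiv t\pmod p$. The signal is therefore within $\pi/20+a<1/4$ of that indicator, and a latch makes it clean.

These primes are $O(b^2)$, and their product is at least $2^b$. By the Chinese remainder theorem, a circuit of size polynomial in $b$ recovers the bits of $x$.

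### G. The storage loop

We protect the links by interleaving them with rounds of parity-check correction. This follows Taylor's reliable memories [23] and the expander codes of Sipser and Spielman [19], which have also been used in associative networks [24].

Take the expander graph of Methods, with $\ell=wb$ bits. Here

$$
\mu=\frac{\gamma}{8b\Delta\Delta'},
$$

and $w$ is the least multiple of $\Delta'$ with $\mu w\ge20\log N$. The words that satisfy all parity checks can encode $m=\lceil(1-\eta)\ell\rceil$ message bits linearly.

**One round.** A round flips every bit for which more than half of the checks are violated. If the error set $E$ satisfies $|E|\le\gamma\ell/2$, at most $|E|/2$ errors remain. We recall the argument.

Assume that $E$ is nonempty. Let $F$ be the wrong bits that do not flip, and $C$ the correct bits that do. Choose $C'\subseteq C$ of size $\min(|C|,|E|)$, and put $A=E\cup C'$. By expansion, at most $\Delta|A|/8$ edges from $A$ end at checks with two or more neighbors in $A$. Each bit of $F\cup C'$ has at least $\Delta/2$ such edges. Thus $|F|+|C'|\le|A|/4\le|E|/2$, which also forces $C'=C$.

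**Segments.** A *segment* consists of $w$ parallel *lanes* of equal delay, built from single copies. Each lane is responsible for $b$ positions. It computes one round for them with its own constant-size circuits, sends the results through a link, and latches each output with $\delta=S^{-2}$. Each incoming signal is read by at most $\Delta\Delta'$ lanes.

Apart from its core, a lane has at most $(\log S)^{c_1}$ copies, for an absolute constant $c_1$. We choose $L=\lceil(\log S)^{c_1+1}\rceil$. A lane then has $(1+o(1))L$ copies and delay at least $L$.

A lane *fails* on a word if one of its units is faulty as the word passes, or if one of its outputs is not clean. Given any incoming signals, lanes fail independently, each with probability at most $1/S$. Call a segment *bad* on a word if at least $\mu w$ lanes fail. By the Chernoff bound, this has probability at most

$$
\left(\frac e{\mu S}\right)^{\mu w}\le S^{-\mu w/2}\le(NS)^{-5}. \tag{13}
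$$

Send a clean codeword through consecutive segments, none of which is bad. At each boundary, let $E$ be the set of positions that are not clean with the correct value. We claim that $|E|\le\gamma\ell/2$ throughout.

At most $b\mu w$ of the signals entering a segment are not clean. Assign arbitrary bit values to them. An ideal round then leaves at most $|E|/2$ errors, and a lane reproduces that round unless it fails or reads a signal that is not clean. The next error set therefore satisfies

$$
|E'|\le\tfrac12|E|+b\mu w+b\,\Delta\Delta'\,b\mu w\le\tfrac12|E|+\tfrac14\gamma\ell,
$$

which proves the claim by induction.

**Controller.** We close the sequence of segments into a loop through a controller made of bundles. It performs three operations on each word:

1. It latches the $\ell$ incoming signals, with $\delta=(NS)^{-5}$.
2. It applies $\lceil\log\ell\rceil+1$ rounds and extracts the message.
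3. It updates the message by the rule of Sec. H, and encodes it again.

If its latches give clean outputs and it has no fault, the controller emits a clean codeword whatever it receives. If, in addition, the incoming word began its lap as a clean codeword and met no bad segment, the message is recovered exactly.

The controller, including the input and output stages below, and each segment use at most $(\log N\log S)^{c_2}$ copies, for an absolute constant $c_2$. With $c=c_2+1$, this is $o(N)$ uniformly over $N\ge(\log S)^c$. We fill the rest of the reservoir with as many segments as fit. The round-trip time $T$ then satisfies $(1-o(1))N/w\le T\le N$, and Eq. (12) gives

$$
mT\ge(1-\eta-o(1))\,\tfrac12N\log S. \tag{14}
$$

The loop holds $T$ separate messages of $m$ bits. Each is updated once every $T$ steps.

### H. Compression and readout

Choose a block code with $q$ samples per block, indices of $r\le q[\mathcal R(D)+\eta]$ bits, and mean error $D_0<D$. For continuous inputs, we use nearest-codeword encoding and round both the samples and the codewords to a fine dyadic grid. The error stays below $D$ if the grid is fine enough, and we still call it $D_0$. The encoder and decoder are now finite tables, independent of $N$ and $S$.

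**Update rule.** Each message contains a counter modulo $q$, a buffer for $q$ samples, and a queue of $d=m/r-O(1)$ indices. Every bit string is read as a valid message.

At an update, the controller writes the current sample into the buffer at the counter position. It emits the entry at that position of the codeword named by the oldest index, and advances the counter. When the counter returns to zero, it encodes the buffer, appends the new index and drops the oldest one. This rule has circuit size $O(m)$. The reproduction of a sample is emitted exactly $dq$ updates, or $dqT$ timesteps, after the sample is written.

**Linear memory task.** The dyadic cell of $s_k$ is determined by the signs of $\sin(2^i\pi s_k)$ for a fixed number of values $i=0,1,\dots$. We obtain these signs from latches of bundles with first phases $2^i\pi s_k$ and $\delta=(NS)^{-5}$. Without faults they are correct unless some $|\sin(2^i\pi s_k)|<4a$, which has probability $O(a)$. A wrong but clean sample affects only its own block. The readout is the fixed linear combination of the emitted bits that gives the reproduction value.

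**Parity check.** One bundle is fed back onto itself, with phase $\pi s_k+\frac\pi2z^{(k-1)}$. It is a latch unrolled in time, with extra signs that do not affect the proof in Sec. E. Except with probability $(NS)^{-5}$, and barring faults, it settles from any state within $O(\log NS)$ steps. It then holds clean bits with $c_k=c_{k-1}\oplus s_k$.

These bits are independent and uniform, and we use them as the samples. The target is $c_k\oplus c_{k-\tau-1}$. An output bundle receives the phase $\pi/2+\pi(s_k+u+u')$, where $u$ carries $c_{k-1}$ and $u'$ carries the reproduction of $c_{k-\tau-1}$. Without faults, its thresholded output is wrong exactly when that reproduction is wrong.

**Error from an arbitrary state.** Condition on the state at any time, and consider a window of $W=(d+4)qT+O(N)=O(N^2\log S)$ steps. Three kinds of event can disrupt the reservoir: a bundle fault, a latch of bundles that does not settle, and a bad segment. There are $O(NW)$ such events in the window, each with probability at most $(NS)^{-5}$. With probability $1-o(1)$, none occurs.

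In that case, after a fixed time $t_1=O(N)$, the input stage has settled and all $T$ circulating words have been emitted as clean codewords. From then on, the reservoir follows the ideal update rule, starting from messages determined by the history up to $t_1$.

After a further $(d+2)qT+O(N)$ steps, every emitted value belongs to a block of samples received after $t_1$. These samples are independent, have the input law, and are independent of the initial counters. Over the next $qT$ steps, each message emits each block position once. The mean error of the ideal rule over this stretch is therefore $D_0$.

Each actual output agrees with the ideal one to within $O(a)$, except on an event of probability $o(1)$. The readout combines boundedly many units with bounded weights, so its fourth moment is bounded. By the Cauchy–Schwarz inequality, the exceptional event contributes $o(1)$ to the error. The actual mean error is thus $D_0+o(1)\le D$. Since the starting time and state were arbitrary, the reservoir solves the task.

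Its delay is at least $dqT$, and Eq. (14) yields

$$
\tau_{\rm lin}\ge dqT\ge(1-\eta-o(1))\,\frac{N\log S}{2[\mathcal R(D)+\eta]}.
$$

All estimates are uniform over $N\ge(\log S)^c$, and $\eta$ is arbitrary. Together with Eq. (4), this proves Eq. (5). ∎

### I. Summary of results

| Setting | Task | Result |
|---|---|---|
| Five copies, Gaussian noise 0.057 | Parity check | Accuracy above 99.98% for $\tau\le4$ |
| Ring with $N\ge2$ copies | Parity check | Any delay from 1 to $b(N-1)$, with error bounded by Eq. (8) |
| General reservoir, all $N$ and $S$ | Both | $(\tau+1)\mathcal R(D)\le\frac N2\log S+O(N)$ |
| Linear reservoir, $S\to\infty$, $N\ge(\log S)^c$ | Both | Optimal depth $(1+o(1))N\log S/[2\mathcal R(D)]$ |
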